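# A counting proof of Kim's theorem on perfect 2-error-correcting Lee codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that $\mathbb Z^n$ has no perfect 2-error-correcting Lee code when $p=2n^2+2n+1$ is prime and a condition on the powers of $4$ modulo $p$ holds. We give a short, self-contained proof that counts the solutions of $s+2t=g$ in a subset of $\mathbb Z/p\mathbb Z$. It shows that the second condition can be replaced by $n\ge3$. With one more paragraph, it also proves the Leung–Zhou theorem that no linear code of this kind exists for any $n\ge 3$.

## 1. Introduction

Let $n\ge1$ and
$$B=\{x\in\mathbb Z^n:|x_1|+\dots+|x_n|\le2\},\qquad |B|=2n^2+2n+1 .$$
A *$PL(n,2)$-code* is a set $C\subseteq\mathbb Z^n$ such that the translates $c+B$, $c\in C$, partition $\mathbb Z^n$. It is *linear* if $C$ is a subgroup. Golomb and Welch [3] constructed such codes for $n=1,2$ and conjectured that there are none for $n\ge3$.

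**Theorem A** (Kim [5]). *Suppose $p=2n^2+2n+1$ is prime. Let $a$ and $b$ be the least positive integers with $p\mid 4^a+4n+2$ and $p\mid 4^b-1$, where $a=\infty$ if there is no such $a$. If $a(x+1)+by=n$ has no solution in nonnegative integers, then there is no $PL(n,2)$-code.*

We prove the following stronger statement.

**Theorem B.** *If $p=2n^2+2n+1$ is prime and a $PL(n,2)$-code exists, then $n\le2$.*

**Theorem B implies Theorem A.** For $n=1$ we have $p=5$ and $a=1$. For $n=2$ we have $p=13$ and $a=2$. In both cases $x=y=0$ solves Kim's equation, so the hypothesis of Theorem A forces $n\ge3$.

### Known proofs

Kim first applies a theorem of Szegedy [8] to pass to $\mathbb Z/p\mathbb Z$. He then expands the $2k$-th power sums over the ball. Two inductions follow, one for power sums and one, through Newton's identities, for elementary symmetric functions. They show that these quantities vanish outside a certain additive semigroup. This method was extended in [7, 9, 10].

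Leung and Zhou [6] excluded linear $PL(n,2)$-codes for all $n\ge3$ and deduced Theorem B from Szegedy's theorem. Their proof reduces group ring identities modulo $3$ and $5$, goes through the residue classes of $n$ modulo $15$, and relies on earlier results for small $n$.

In two preprints of October 2026, Chen, Huang and Luo prove the Golomb–Welch conjecture for all radii, for lattices [1] and for arbitrary codes [2]. The lattice paper quotes [6] for radius two. The general paper works with invariant means, boundary contact identities and moment inequalities.

### What is new

The statements are known, and the contribution is the proof. We keep Szegedy's reduction and include its short proof. Everything after it is replaced by a count of a single function $r$. There are no power sums, symmetric functions, multiplicative orders or inductions. There is also no case analysis by residue classes and no list of small cases.

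Two ideas are borrowed.

* The function $r$ and its first two moments appear in [6, §3]. Our last inequality is modelled on the case $3\mid n$ there.
* The device of adding up a partition, used in Step 2, is adapted from [1, §3.2], where it is developed for radius at least three.

The new observation is that, at radius two, this device forces $r\ge2$ almost everywhere for *every* $n$, and that the two moments then finish the proof at once. No result of these papers is assumed below.

## 2. Reduction to $\mathbb Z/p\mathbb Z$

This step is due to Szegedy [8], and the argument is standard; see also [4].

**Lemma.** *If $p=|B|$ is prime and a $PL(n,2)$-code exists, then some homomorphism $\phi:\mathbb Z^n\to\mathbb Z/p\mathbb Z$ is bijective on $B$.*

*Proof.* Let $f$ be the indicator function of the code, and define the operator $A$ by $(Ah)(x)=\sum_{v\in B}h(x-v)$. Then $Af=1$, so $A^pf=p^{p-1}$. Since $A$ is a sum of commuting translations,
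$$\sum_{v\in B}f(x-pv)\equiv (A^pf)(x)\equiv0\pmod p .$$
The $p$ terms on the left lie in $\{0,1\}$, so they are all equal. As $B$ contains $0$ and the unit vectors $e_i$, the function $f$ descends to $(\mathbb Z/p\mathbb Z)^n$.

Put $\zeta=e^{2\pi i/p}$. Since $f$ is not constant, it has a nonzero Fourier coefficient at some nontrivial character $x\mapsto\zeta^{\phi(x)}$. The Fourier transform of $Af=1$ then gives $\sum_{v\in B}\zeta^{\phi(v)}=0$. The minimal polynomial of $\zeta$ is $1+X+\dots+X^{p-1}$, so $\phi$ takes every value equally often on $B$, that is, exactly once. ∎

Put $G=\mathbb Z/p\mathbb Z$ and $T=\{0,\pm\phi(e_1),\dots,\pm\phi(e_n)\}$. Then $|T|=2n+1$, $T=-T$, and the elements of $T$ add up to $0$.

The ball $B$ consists of the sums of two vectors from $\{0,\pm e_1,\dots,\pm e_n\}$, and each nonzero vector of $B$ determines its two summands up to order. Therefore:

> $(*)$ Every nonzero element of $G$ is a sum of two elements of $T$, possibly equal, in exactly one way up to order.

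## 3. Proof of Theorem B

For $g\in G$, let
$$r(g)=\#\{(s,t)\in T\times T: s+2t=g\}.$$
The mean of $r$ is just below $2$. We show that its variance is close to $2$ for large $n$, although $r$ is almost never less than $2$.

### Step 1. Two moments

Clearly $\sum_g r(g)=(2n+1)^2=2p-1$.

The sum $\sum_g r(g)(r(g)-1)$ counts the solutions in $T$ of
$$s-s'=2(t'-t),\qquad t\ne t'.$$
There are $2n(2n+1)$ pairs $(t,t')$. By $(*)$, each gives two pairs $(s,s')$, except that it gives only one when $t'-t\in T$. By $(*)$ again, the exception occurs exactly for the $4n$ pairs in which $t$ or $t'$ is $0$. The total is $4n(2n+1)-4n=8n^2$. Hence
$$\sum_g (r(g)-2)=-1,\qquad \sum_g(r(g)-1)(r(g)-2)=8n^2-2(p-1)=4n(n-1).\tag{1}$$

### Step 2. Pointwise bounds

**Claim.** *We have $1\le r(g)\le n+1$ for all $g$, and $r(g)=1$ for at most $2n+1$ elements $g$.*

First let $g\in T$. The equation $s+2t=g$ reads $t+t=g+(-s)$, so by $(*)$ either $t=0$ or $t=g$. The solutions are thus $(g,0)$ and $(-g,g)$. So $r(0)=1$, and $r(g)=2$ for the other $g\in T$.

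Now let $g\notin T$. Consider the unordered triples of elements of $T$, with repetition allowed, whose sum is $g$. Each $x\in T$ occurs in exactly one of them, by $(*)$ applied to $g-x\neq0$. So **the underlying sets of these triples partition $T$**. Exactly $r(g)$ of the triples have a repeated entry, that is, have the form $\{s,t,t\}$.

Each of these $r(g)$ triples uses two elements of $T$, except for at most one triple $\{t,t,t\}$, with $t=g/3$. Thus $2r(g)-1\le2n+1$, which is the upper bound.

Suppose that $r(g)\le1$, and let $m$ be the number of all triples with sum $g$. Together they list each element of $T$ once, plus $\varepsilon\in\{0,1,2\}$ extra copies of a single element $t\in T$. Here $\varepsilon=0$ exactly when $r(g)=0$. Counting the entries, and then adding them up, gives
$$3m=2n+1+\varepsilon,\qquad mg=\varepsilon t.\tag{2}$$
The first equation determines $m$ and $\varepsilon$ from $n$ alone, and shows that $0<m<p$. Since $g\neq0$, the second gives $\varepsilon\ne0$ and $t\ne0$. So $r(g)=1$, and $g=\varepsilon t/m$ is one of at most $2n$ elements. Together with $g=0$, this proves the Claim.

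### Step 3. Conclusion

By the Claim and the first identity in (1),
$$\sum_{g:\,r(g)\ge2}(r(g)-2)=\#\{g:r(g)=1\}-1\le2n .$$
The second identity in (1) and the bounds $1\le r(g)\le n+1$ now give
$$4n(n-1)=\sum_{g:\,r(g)\ge2}(r(g)-1)(r(g)-2)\le n\cdot2n .$$
Hence $n\le2$. This proves Theorem B, and with it Theorem A. ∎

**Example.** The estimates are sharp for $n=2$, with $T=\{0,\pm1,\pm5\}$ in $\mathbb Z/13\mathbb Z$. Here $r=1$ on $\{0,\pm4,\pm6\}$, $r=2$ on $\{\pm1,\pm5\}$, and $r=3$ on $\{\pm2,\pm3\}$. The triples with sum $6$ are $\{0,1,5\}$ and $\{-5,-1,-1\}$, and the second equation in (2) reads $2\cdot6=-1$.

## 4. A by-product: linear codes in every dimension

This section is not needed for Theorems A and B.

**Theorem C** (Leung–Zhou [6]). *There is no linear $PL(n,2)$-code for any $n\ge3$.*

*Proof.* Let $C$ be a linear code. The quotient map $\phi:\mathbb Z^n\to G=\mathbb Z^n/C$ is bijective on $B$. So $G$ has order $p=2n(n+1)+1$, which may now be composite, and the set $T$ defined as before satisfies $(*)$.

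Section 3 used primality only to divide in $G$ by $2$, by $3$, and by the integer $m$ in (2). The number $p$ is always coprime to $2$, $3$ and $2n+2$. It is also coprime to $2n+1$, since $(2n+1)^2=2p-1$. If $\varepsilon\in\{0,1\}$, then $m$ divides $2n+1$ or $2n+2$, so division by $m$ remains valid. If $\varepsilon=2$, no division by $m$ is needed: then $r(g)=1$ and the triple with a repeated entry is $\{t,t,t\}$, so $g=3t$ with $t\in T\setminus\{0\}$, which again leaves at most $2n$ values of $g$. Thus (1) and the Claim hold, and Step 3 gives $n\le2$. ∎
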